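\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\one{\mathbf{1}}
\def\bl{\mathbf{l}}
\def\br{\mathbf{r}}

\title{The Capacity of the Deletion Channel to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We prove that the capacity of the deletion channel has a complete asymptotic expansion as the deletion probability $d$ tends to $0$. Apart from the binary entropy of $d$, the expansion is a power series with computable coefficients, and a suitable partial sum is accurate to $\exp(-c/(d\log(1/d)))$. The best earlier expansion stops at order $d^2$. We derive the series from a formula that gives the capacity to the same accuracy in terms of the Perron eigenvalue of an explicit matrix. The formula comes with a matching input process, and it also yields complete expansions for channels with insertions and substitutions.
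\end{abstract}

\section{Main Results and Related Work} \label{main}

Consider a channel over the alphabet $\cA=\mathbb{Z}/q\mathbb{Z}$, $q\ge2$, that transforms its input in three stages. First, each letter is deleted with probability $d$. Next, each surviving letter is, with probability $s$, replaced by a uniformly distributed letter. Finally, in front of each surviving letter, $j\ge0$ uniformly distributed letters are inserted with probability $(1-\iota)\iota^j$. All these choices are independent, and the receiver sees only the resulting word.

Put $\theta=(d,s,\iota)$ and $|\theta|=|d|+|s|+|\iota|$. Let $Y[i,j]$ be the word produced by the input letters $X_i^j=(X_i,\ldots,X_j)$. By Dobrushin's coding theorem~\cite{do67}, the capacity is
$$
\cC(\theta)=\lim_{N\to\infty}\frac1N\max_{X_1^N}I(X_1^N;Y[1,N]).
$$
The case $s=\iota=0$ is the \emph{deletion channel}, whose capacity we denote by $\cC(d)$. Its determination is a long-standing open problem; see the surveys~\cite{mi09,cr21}. We settle the question of whether $\cC(d)$ can be expanded to every order at $d=0$.

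Logarithms are natural, $h(d)$ is the binary entropy, and $\|\cdot\|$ is the supremum norm or the associated operator norm. The letters $c$ and $C$ stand for small and large positive constants that may change from line to line. Unless we say otherwise, they depend only on $q$.

\begin{thm} \label{series}
There are real numbers $a_0=\log q,a_1,a_2,\ldots$ such that for all $K\ge1$ and $0\le d\le c$,
$$
\Big|\cC(d)+h(d)-\sum_{k=0}^{K-1}a_kd^k\Big|\le\big(C\,d\,K\log(eK)\big)^K .
$$
Moreover, $|a_k|\le(Ck\log(ek))^k$ for $k\ge1$.
\end{thm}

Taking $K$ to be a small multiple of $1/(d\log(1/d))$ gives an error of at most $\exp(-c/(d\log(1/d)))$. Each $a_k$ is the limit of an explicit, exponentially convergent sequence; Remark~\ref{coefficients} writes this out for $k\le3$.

For $q=2$, the leading behavior of $\cC(d)$ was found by Kalai, Mitzenmacher and Sudan~\cite{kms10} and by Kanoria and Montanari~\cite{km10}. In~\cite{km13}, the latter authors proved that the capacity in bits is
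$$
1+d\log_2d-A_1d+A_2d^2+O(d^{3-\eps}),\qquad A_1\approx1.154,\quad A_2\approx1.678,
$$
and found an input with independent runs that is optimal to this order. They proposed series expansion as a systematic approach to the capacity. We know of no later work that establishes even the existence of the coefficient of $d^3$. Theorem~\ref{series} establishes all of them, and shows that $d\log d$ is the only logarithmic term.

The series comes from a formula for $\cC(\theta)$, which has three ingredients.

\emph{The ambiguity function.} The \emph{script} $E_i$ of the $i$-th input letter is either ``delete'' or a pair $(u,z)$, which turns the letter $x$ into the word $u$ followed by the letter $x+z$. The scripts are i.i.d.\ and independent of the input. Let $h(\theta)$ be the entropy of one script. It is $O(|\theta|\log(1/|\theta|))$, and it equals $h(d)$ for the deletion channel. For a fixed input $x\in\cA^n$, set
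$$
\ell_n(x)=H(E_1\mid Y[1,n]).
$$

\emph{The inverse channel.} For $f:\cA^n\to\mathbb{C}$, $g:\cA^{2n}\to\mathbb{C}$ and $y\in\cA^{2n}$, define
\begin{align*}
\mathsf{D}_tf(y)&=\sum_{1\le i_1<\cdots<i_n\le2n}(1-t)^nt^{\,i_n-n}f(y_{i_1},\ldots,y_{i_n}),\\
\mathsf{S}_tg(y)&=\sum_{U\subset\{1,\ldots,2n\}}t^{|U|}(1-t)^{2n-|U|}\,\mathbb{E}g(y^U).
\end{align*}
Here the word $y^U$ has independent uniform letters at the positions in $U$ and agrees with $y$ elsewhere. Define $\mathsf{I}_t$ like $\mathsf{S}_t$, except that the positions outside $U$ are filled, in order, with $y_1,y_2,\ldots$. With $t'=-t/(1-t)$, put
$$
V_n=\mathsf{I}_{\iota'}\mathsf{S}_{s'}\mathsf{D}_{d'}.
$$
Thus $V_n$ runs the three stages with negative probabilities.

\emph{The pressure.} For $\psi:\cA^m\to\mathbb{R}$, let $T$ be the matrix indexed by $\cA^m$ with $T(u,v)=e^{\psi(v)}$ if $v_1^{m-1}=u_2^m$, and $T(u,v)=0$ otherwise. Let $P(\psi)$ be the logarithm of its Perron eigenvalue.

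Write $\rho=(1-d)/(1-\iota)$ for the mean number of output letters per input letter, and set
$$
\cC_n(\theta)=\rho\,P\big(V_n\ell_n/\rho\big)-h(\theta).
$$
We use this quantity under the following condition.
\begin{enumerate}
\item[(I)] $n\,(|\theta|+h(\theta))\le c_0$, where $c_0>0$ is a sufficiently small constant depending only on $q$.
\end{enumerate}

\begin{thm} \label{formula}
Assume Condition (I). Then
$$
|\cC(\theta)-\cC_n(\theta)|\le Ce^{-cn}.
$$
Moreover, there is a stationary input, given by an explicit product of matrices, whose information rate is at least $\cC(\theta)-Ce^{-cn}$ and whose output is exactly a Markov chain of order at most $2n$.
\end{thm}

Hence any accuracy $\delta\ge\exp(-c/(|\theta|\log(1/|\theta|)))$ is reached with a matrix of size polynomial in $1/\delta$. For comparison, the finite-block bounds of Fertonani and Duman~\cite{fd10} optimize over $q^N$ input words and have a guaranteed error of order $(\log N)/N$. The computer-assisted bounds in~\cite{rc23,pa26} apply at all noise levels, and the most recent of them locates the binary capacity to within a hundredth of a bit. They are complementary to our results.

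When several kinds of error are present, further logarithms can enter.

\begin{thm} \label{general}
Fix $\theta_1\in[0,\infty)^3$. There are polynomials $p_1,p_2,\ldots$ with $\deg p_j\le j$ such that for every $K$, as $\eps\downarrow0$,
$$
\cC(\eps\theta_1)=\log q+\sum_{j=1}^K\eps^jp_j(\log\eps)+O\big((\eps\log(1/\eps))^{K+1}\big).
$$
\end{thm}

The earlier expansions that we know of are of first order. They are due to Kazemi and Duman~\cite{kd25} for deletions with substitutions, and to Tegin and Duman~\cite{td24} for closely related insertion models.

Our method is taken from Han's work on limit theorems in hidden Markov models~\cite{ha13}, which builds on~\cite{hm06}. There, log-likelihood increments forget the remote past exponentially fast, the estimates persist for complex parameters close to the positive ones, and Cauchy's formula controls derivatives of every order. Here the object that is forgotten is the alignment between input and output, and the complex neighborhood shrinks as the window grows. Stability of matrix products near the positive cone also lets us invert the channel on a Markov output without losing positivity.

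Several other ideas are borrowed. Computing a capacity by inverting the channel goes back to Muroga~\cite{mu53}, and Cheraghchi~\cite{ch19} solved related dual equations to bound deletion-type capacities. Positivity of a deconvolved Markov source at low noise underlies Gray's work on rate distortion~\cite{gr70}. Writing the information rate through the residual uncertainty of the error pattern is standard~\cite{kd10,km13}, and our two-sided bounds on that uncertainty are in the spirit of Birch~\cite{bi62}. Extrapolation in the deletion probability has been used in trace reconstruction~\cite{cd21}.

All our results concern small noise. They do not give the exact value of $\cC(d)$ at a fixed $d>0$, and we do not decide whether $\sum a_kd^k$ converges. We have not optimized the constants.

\section{Variational Formulas and Series under Smallness and Forgetting Conditions} \label{abstract}

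For a stationary law $\mu$ on $\cA^{\mathbb{N}}$, let $\bar H(\mu)$ be its entropy rate and $\mu(f)$ the mean of a function $f$ of the first few letters. Let $W\mu$ be the law of the infinite output when the input has law $\mu$. Each stage of the channel preserves stationarity. For the last stage, note that each output position is independently an inserted letter with probability $\iota$.

We use the classical variational principle (see~\cite{pt82}): for real $\psi$,
\begin{equation} \label{vp}
P(\psi)=\max_{\nu\ {\rm stationary}}\{\bar H(\nu)+\nu(\psi)\}.
\end{equation}
The maximum is attained by the law $Q_\psi$ of the letters appended by the stationary chain on $\cA^m$ with transition probabilities $e^{-P(\psi)}T(u,v)\br(v)/\br(u)$, where $\br$ is the right Perron vector of $T$.

For $f:\cA^n\to\mathbb{R}$, define
$$
\Phi(f)=\sup_{\mu\ {\rm stationary}}\{\rho\bar H(W\mu)+\mu(f)\}.
$$
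The first theorem solves this problem under the following condition.
\begin{enumerate}
\item[(a)] [smallness] $n|\theta|\le\eta$ and $n\|f\|\le\eta$, where $\eta\in(0,1)$ is a sufficiently small constant depending only on $q$.
\end{enumerate}

\begin{thm} \label{variational}
Assume Condition (a), and put $\psi=V_nf/\rho$. Then
$$
|\Phi(f)-\rho P(\psi)|\le e^{-n}.
$$
There is a stationary law $\mu_f$ such that $W\mu_f=Q_\psi$,
$$
\rho\bar H(W\mu_f)+\mu_f(f)\ge\Phi(f)-2e^{-n},
$$
and $\mu_f(w)\le Cq^{-n}$ for all $w\in\cA^n$.
\end{thm}

\noindent The second theorem continues the pressure to complex potentials.

\begin{thm} \label{complex}
The function $P$ extends holomorphically to the set of all $\psi:\cA^m\to\mathbb{C}$ with $m\|\psi\|<1/10$. On this set, $|P(\psi)-\log q|\le1$.
\end{thm}

For the third theorem, fix $r>0$ and put $r_n=r/(n\log(en))$. Let $F$ be a real function on $[0,r)$, and let $U_1,U_2,\ldots$ be functions that are real on the real axis and satisfy the following conditions.
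\begin{enumerate}
\item[(b)] [continuation] $U_n(z)=\sum_ka_{k,n}z^k$ is holomorphic and bounded by $C$ on $|z|<r_n$.
\item[(c)] [exponential approximation] $|F-U_n|\le Ce^{-cn}$ on $[0,r_n)$.
\end{enumerate}

\begin{thm} \label{cauchy}
Assume Conditions (b) and (c). Then $a_k=\lim_na_{k,n}$ exists for every $k$. With constants depending only on those in the hypotheses, we have for $k,K\ge1$ and $0\le x\le r/4$,
$$
|a_k|\le(Ck\log(ek))^k,\qquad|a_k-a_{k,n}|\le(Ck\log(ek))^ke^{-cn},
$$
$$
\Big|F(x)-\sum_{k<K}a_kx^k\Big|\le(CxK\log(eK))^K.
$$
\end{thm}

\section{Proofs of the Theorems in Section~\ref{abstract}}

\subsection{Key Lemmas}

The first lemma shows that $V_n$ undoes the channel.

\begin{lem} \label{inverse}
For complex $\theta$ with $|\theta|\le c$, we have $\|V_n\|\le e^{Cn|\theta|}$. If in addition $\theta$ has nonnegative entries, then for every stationary $\mu$ and every $f:\cA^n\to\mathbb{R}$,
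$$
|\mu(f)-(W\mu)(V_nf)|\le e^{-n}\|f\|.
$$
\end{lem}

\begin{proof}
Summing the absolute values of the weights gives
$$
\|\mathsf{S}_t\|,\ \|\mathsf{I}_t\|\le(|1-t|+|t|)^{2n},\qquad\|\mathsf{D}_t\|\le\Big(\frac{|1-t|}{1-|t|}\Big)^n.
$$
This proves the first claim.

Let $\mathsf{D}^\infty_t$ be defined like $\mathsf{D}_t$, on infinite sequences and without the restriction $i_n\le2n$. At most $2^{n+j}$ index sets have $i_n=n+j$. So for $|t|\le1/20$,
\begin{equation} \label{tail}
\|\mathsf{D}^\infty_tf-\mathsf{D}_tf\|\le(2|1-t|)^n\sum_{j>n}(2|t|)^j\,\|f\|\le e^{-n}\|f\|.
\end{equation}

Applying any one stage twice, with parameters $a,b\in[0,1)$, is the same as applying it once with parameter $a\oplus b=1-(1-a)(1-b)$. Let $\mu_1$ be the law after the deletion stage. Then
$$
\mu_1(\mathsf{D}^\infty_bf)=\mu(\mathsf{D}^\infty_{d\oplus b}f),\qquad0\le b<1.
$$
Both sides are holomorphic in $|b|<1/2$, so the identity holds at $b=d'$. Since $d\oplus d'=0$, we get $\mu_1(\mathsf{D}^\infty_{d'}f)=\mu(f)$.

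Let $\mu_2$ be the law after the substitution stage. The same argument, now with polynomials in $b$, gives $\mu_2(\mathsf{S}_{s'}g)=\mu_1(g)$ and $(W\mu)(\mathsf{I}_{\iota'}g)=\mu_2(g)$ for all $g:\cA^{2n}\to\mathbb{R}$. Hence $(W\mu)(V_nf)=\mu_1(\mathsf{D}_{d'}f)$, and (\ref{tail}) completes the proof.
\end{proof}

For $u\in\cA^m$ and a word $w$, let $u\cdot w$ denote the last $m$ letters of the concatenation $uw$. For matrices $(M_a)_{a\in\cA}$, write $M_w=M_{w_1}\cdots M_{w_k}$. Define matrices $R_a$, acting on functions on $\cA^m$, by
$$
R_av(u)=v(u\cdot a).
$$
They have norm $1$, and they forget completely in $m$ steps: $R_wv=v(w)\one$ when $w$ has length $m$. The next lemma shows that nearby matrices have positive products, even if some of their entries are negative.

\begin{lem} \label{cone}
Suppose that the real matrices $M_a$ satisfy $\|M_a-R_a\|\le1/(10m)$ for all $a$, and that $v$ is real with $\|v-\one\|\le1/4$. Then all entries of $M_wv$ are positive, for every word $w$.
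\end{lem}

\begin{proof}
If $w$ has length at most $m$, then $\|M_w-R_w\|\le e^{1/10}-1<1/9$, and so
$$
\|M_wv-R_wv\|\le5/36.
$$
The entries of $R_wv$ are at least $3/4$, so $M_wv$ is positive. If $w$ has length exactly $m$, then
$$
\|M_wv/v(w)-\one\|\le5/27<1/4,
$$
so $M_wv$ is a positive multiple of a vector that again satisfies the hypothesis. Any word consists of a prefix shorter than $m$ followed by blocks of length $m$. The lemma follows by induction on the number of blocks.
\end{proof}

\subsection{Proof of Theorem~\ref{variational}}

Put $m=2n$. By Lemma~\ref{inverse}, $m\|\psi\|\le C\eta$. Define
$$
A_av(u)=e^{\psi(u\cdot a)-P(\psi)}v(u\cdot a),\qquad A=\sum_aA_a=e^{-P(\psi)}T.
$$
Since $|P(\psi)-\log q|\le\|\psi\|$, we have $\|qA_a-R_a\|\le C\eta/m$.

Choose positive vectors with $\bl A=\bl$ and $A\br=\br$, normalized so that the entries of $\br$ have mean $1$ and $\bl\br=1$. Then $Q_\psi(w)=\bl A_w\br$. The identity $\br=A^m\br$ shows that every entry of $\br$ lies between $e^{-2m\|\psi\|}$ and $e^{2m\|\psi\|}$. For small $\eta$ we therefore have $\|\br-\one\|\le1/4$, and the entries of $\bl$ sum to at most $4/3$.

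Consider any stationary law of the form $w\mapsto\bl M_w\br$, where $M=\sum_aM_a$ satisfies $\bl M=\bl$, $M\br=\br$ and $\|M\|\le2$. A stage of the channel with small parameter $t$ produces a law of the same form, with $M_a$ replaced by
\begin{equation} \label{maps}
\begin{array}{ll}
(1-t)({\rm Id}-tM)^{-1}M_a&\mbox{for deletions},\\[2pt]
(1-t)M_a+(t/q)M&\mbox{for substitutions},\\[2pt]
(1-t)M_a+(t/q)\,{\rm Id}&\mbox{for insertions}.
\end{array}
\end{equation}
The first formula is obtained by summing over the number of letters deleted before the next surviving one. The other two follow from the definitions.

The maps (\ref{maps}) also make sense for small negative $t$. They preserve the relations $\bl M=\bl$ and $M\br=\br$, and they move each matrix by $O(|t|)$. The maps with parameters $t$ and $t'$ are inverse to each other. For the last two this is immediate from $(1-t)(1-t')=1$. For the first, if $\tilde M_a=(1-t')({\rm Id}-t'M)^{-1}M_a$ and $\tilde M=\sum_a\tilde M_a$, then
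$$
{\rm Id}-t\tilde M=({\rm Id}-t'M)^{-1},\qquad\mbox{so}\qquad(1-t)({\rm Id}-t\tilde M)^{-1}\tilde M_a=M_a.
$$

Starting from $(A_a)$, apply the insertion map with parameter $\iota'$, then the substitution map with parameter $s'$, and then the deletion map with parameter $d'$. The resulting matrices $A'_a$ satisfy
$$
\|qA'_a-R_a\|\le C\eta/m\le1/(10m).
$$
By Lemma~\ref{cone},
$$
\mu_f(w)=\bl A'_w\br
$$
is positive for every word $w$. Since $\sum_aA'_a$ fixes $\bl$ and $\br$, these numbers define a stationary probability law. Passing it through the channel undoes the three maps, so $W\mu_f=Q_\psi$. For $w\in\cA^n$, the norm bounds give $\mu_f(w)\le Cq^{-n}$.

Finally, $\|f\|\le1$. By Lemma~\ref{inverse}, every stationary $\mu$, with $\nu=W\mu$, satisfies
$$
\big|\rho\bar H(\nu)+\mu(f)-\rho\big(\bar H(\nu)+\nu(\psi)\big)\big|\le e^{-n}.
$$
By (\ref{vp}), it follows that $\Phi(f)\le\rho P(\psi)+e^{-n}$, and that $\mu_f$ attains at least $\rho P(\psi)-e^{-n}$. This proves the theorem.

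\subsection{Proof of Theorem~\ref{complex}}

Let $\Pi=q^{-m}\sum_{w\in\cA^m}R_w$. This is the rank-one projection that replaces a vector by its mean. Each path of $m$ steps has weight within $e^{1/10}-1$ of $1$, so
$$
\|(T/q)^m-\Pi\|\le e^{1/10}-1<1/9.
$$
On the circle $|z-1|=1/2$, the resolvent $(z-\Pi)^{-1}=\Pi/(z-1)+({\rm Id}-\Pi)/z$ has norm at most $6$. Hence $(T/q)^m$ has exactly one eigenvalue $\Lambda(\psi)$ inside this circle, counted with multiplicity, and $\Lambda$ is holomorphic in $\psi$.

For real $\psi$, the Perron eigenvalue of $(T/q)^m$ lies in $[e^{-1/10},e^{1/10}]$, so it equals $\Lambda(\psi)$. Thus $\log q+m^{-1}\log\Lambda(\psi)$ is the required extension.

\subsection{Proof of Theorem~\ref{cauchy}}

We use the two-constants theorem (see~\cite{ra95}) in the following form. There is an absolute constant $\omega>0$ such that, if $G$ is holomorphic on the unit disc, $|G|\le1$ there, and $|G|\le\delta\le1$ on $[0,1)$, then $|G|\le\delta^\omega$ on $|z|\le1/2$.

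Put $U_0=0$ and $G_n=U_n-U_{n-1}=\sum_kg_{n,k}z^k$. The function $G_n$ is bounded by $C$ on $|z|<r_n$ and by $Ce^{-cn}$ on $[0,r_n)$. It is therefore bounded by $Ce^{-cn}$ on $|z|\le r_n/2$, with a smaller $c$. Cauchy's formula gives
\begin{equation} \label{gnk}
|g_{n,k}|\le Ce^{-cn}(2/r_n)^k.
\end{equation}
For $k\ge1$ and $u=n/k$, we have $n\log(en)\le k\log(ek)\,u(1+u)$. Consequently
\begin{equation} \label{sup}
e^{-cn/2}r_n^{-k}\le(Ck\log(ek))^k.
\end{equation}
So $a_k=\sum_ng_{n,k}$ converges, and the first two bounds follow.

The last bound is clear at $x=0$. For $0<x\le r/4$, let $N$ be the largest integer with $x\le r_N/4$. Then
$$
F(x)-\sum_{k<K}a_kx^k=\big(F(x)-U_N(x)\big)+\sum_{n\le N}\sum_{k\ge K}g_{n,k}x^k-\sum_{n>N}\sum_{k<K}g_{n,k}x^k.
$$
For $n\le N$ we have $2x/r_n\le1/2$, and for $n>N$ we have $4x/r_n>1$. In both cases, (\ref{gnk}) bounds the inner sum by $Ce^{-cn}(4x/r_n)^K$. By Condition (c), the first term obeys the same bound with $n=N+1$. Summing over $n$ and using (\ref{sup}) proves the theorem.

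\section{Proofs of the Main Results}

We first prove that the ambiguity function forgets, outside an exponentially small set of inputs.

Give the script ``delete'' the weight $1$. Give $(u,z)$ a weight equal to the length of $u$, plus $1$ if $z\ne0$. Write $|e|$ for the weight of a script $e$, and let the weight of a sequence of scripts be the sum of their weights. There is one script of weight $0$, there are at most $2q^w$ of weight $w\ge1$, and
\begin{equation} \label{weight}
\mathbb{P}(|E_1|\ge w)\le|\theta|^w.
\end{equation}

\begin{lem} \label{forgetting}
There are sets $\cB_n\subset\cA^n$ with $|\cB_n|\le q^{3n/4}$ such that, for $|\theta|\le c$, $N\ge n$ and $x\in\cA^N$,
$$
\ell_n(x_1^n)\le\ell_N(x)\le\ell_n(x_1^n)+h(\theta)1_{\cB_n}(x_1^n)+Ce^{-cn}.
$$
\end{lem}

\begin{proof}
Let $Y=Y[1,N]$, and let $L_i$ be the length of $Y[1,i]$. Knowing $(Y,L_n)$ is the same as knowing $Y[1,n]$ and $Y[n+1,N]$, and the latter word is independent of $E_1^n$. Hence
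\begin{equation} \label{reveal}
\ell_n(x_1^n)=H(E_1\mid Y,L_n),
\end{equation}
which gives the first inequality. We prove the second in three steps.

\emph{The exceptional set.} For $0<\delta<1/q$, the number of sequences of $n$ scripts with weight at most $\delta n$ is at most
$$
\delta^{-\delta n}\Big(1+2\sum_{w\ge1}(q\delta)^w\Big)^n.
$$
Fix $\delta\le1/6$ so small that this is at most $q^{n/8}$.

Two sequences of scripts, with output lengths $L_i$ and $L'_i$, are said to \emph{meet} at $i$ if $L_i=L'_i$. Let $\cB_n$ consist of the words in $\cA^n$ for which there are two sequences of $n$ scripts, each of weight at most $\delta n$, that meet at no $i\in\{1,\ldots,n\}$ and produce outputs of which one is a prefix of the other.

Fix such a pair of sequences. Both outputs have length at least $(1-\delta)n$, and each has at most $\delta n$ inserted or altered letters. So at least $(1-3\delta)n\ge n/2$ output positions $t$ carry an unaltered input letter in both outputs, say $x_{i(t)}$ and $x_{j(t)}$. Since $L_{i(t)}=t=L'_{j(t)}$ and the sequences do not meet, $i(t)\ne j(t)$.

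Both $i(t)$ and $j(t)$ increase strictly with $t$, and hence so does their maximum. The equations $x_{i(t)}=x_{j(t)}$ therefore determine at least $n/2$ distinct letters of $x$ from earlier letters. They have at most $q^{n/2}$ solutions. Summing over pairs of sequences gives $|\cB_n|\le q^{3n/4}$.

If $x_1^n\in\cB_n$, the second inequality follows from $\ell_N\le h(\theta)$. From now on, let $x_1^n\notin\cB_n$.

\emph{A coupling.} Let $E'$ be a conditionally independent copy of $E=E_1^N$ given $Y$. Each of $E$ and $E'$ is a sequence of i.i.d.\ scripts. By (\ref{weight}), $\mathbb{E}e^{|E_1|}\le e^{\delta/2}$ for small $|\theta|$. So the first $n$ scripts of either sequence have weight greater than $\delta n$ with probability at most $e^{-\delta n/2}$. As $x_1^n\notin\cB_n$, the two sequences meet in $\{1,\ldots,n\}$ except with probability at most $2e^{-\delta n/2}$.

If they meet, exchange their first $\tau$ scripts, where $\tau$ is the last meeting time in $\{1,\ldots,n\}$. Otherwise leave them unchanged. This operation is an involution. It preserves the common output $Y$, the value of $L_n$ and the product of the probabilities of the two sequences. A pair $(e,e')$ with common output $y$ has probability $\mathbb{P}(e)\mathbb{P}(e')/\mathbb{P}(y)$, so the operation preserves the law of $(E,E')$.

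Let $E^*$ be the first script of the second sequence after the operation. Then $(E^*,Y,L_n)$ has the law of $(E'_1,Y,L_n)$, and
$$
p:=\mathbb{P}(E^*\ne E_1)\le2e^{-\delta n/2}.
$$

\emph{The entropy estimate.} Given $Y$, the script $E'_1$ is independent of $L_n$. Thus, by (\ref{reveal}),
$$
\ell_N(x)=H(E^*\mid Y,L_n)\le\ell_n(x_1^n)+H(E^*\mid E_1).
$$
The numbers $(4q)^{-|e|}/4$ sum to less than $1$. Hence any random script has entropy at most $C$ times one plus its mean weight. Conditioning on whether $E^*=E_1$, we obtain
$$
H(E^*\mid E_1)\le h(p)+C\,\mathbb{E}\big[(1+|E^*|)1_{\{E^*\ne E_1\}}\big]\le C\sqrt p.
$$
The last step uses the Cauchy--Schwarz inequality and (\ref{weight}). This proves the lemma.
\end{proof}

The next lemma expresses the capacity through the functions $\ell_n$.

\begin{lem} \label{rate}
For a stationary input law $\mu$, the information rate
$$
I(\mu)=\lim_{N\to\infty}I(X_1^N;Y[1,N])/N
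$$
exists and equals $\rho\bar H(W\mu)-h(\theta)+\lim_n\mu(\ell_n)$. Moreover, $\cC(\theta)=\sup_\mu I(\mu)$.
\end{lem}

\begin{proof}
The output is a function of the input and the scripts, so
$$
H(Y[1,N]\mid X_1^N)=Nh(\theta)-H(E_1^N\mid X_1^N,Y[1,N]).
$$
Given $X_1^N$ and $E_1^{i-1}$, knowing $Y[1,N]$ is the same as knowing $Y[i,N]$. By the chain rule, the last entropy therefore equals $\sum_{j=1}^N\mu(\ell_j)$. The terms $\mu(\ell_j)$ are bounded, and they are nondecreasing by (\ref{reveal}).

The word $Y[1,N]$ is the prefix of length $L_N$ of the infinite output. Since $\mathbb{E}|L_N-\rho N|=O(\sqrt N)$ and $H(L_N)=O(\log N)$, its entropy differs by $O(\sqrt N)$ from that of the first $\lfloor\rho N\rfloor$ output letters. This proves the formula for $I(\mu)$.

Clearly $I(\mu)\le\cC(\theta)$. Conversely, concatenate independent copies of an optimal input of length $N$, and shift by a uniform phase to make the process stationary. Revealing the phase has no effect on the rate. Revealing the output length of each block changes the information by $O(\log N)$ per block. So this input has rate at least $N^{-1}\max I(X_1^N;Y[1,N])-O(N^{-1}\log N)$. Now let $N\to\infty$.
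\end{proof}

\subsection{Proof of Theorem~\ref{formula}}

Put $f=\ell_n$ and $g=\ell_n+h(\theta)1_{\cB_n}$. Both are bounded by $2h(\theta)$, so Condition (I) implies Condition (a) for both. By Lemmas~\ref{forgetting} and~\ref{rate},
$$
\Phi(f)\le\cC(\theta)+h(\theta)\le\Phi(g)+Ce^{-cn}.
$$
Theorem~\ref{variational}, applied to $g$, gives $\mu_g(\cB_n)\le Cq^{-n/4}$ and
\begin{align*}
\Phi(g)&\le\rho\bar H(W\mu_g)+\mu_g(f)+h(\theta)\mu_g(\cB_n)+2e^{-n}\\
&\le\Phi(f)+Ce^{-cn}.
\end{align*}
Hence $|\cC(\theta)+h(\theta)-\Phi(f)|\le Ce^{-cn}$. Applying Theorem~\ref{variational} to $f$ proves the first claim.

The input $\mu_f$ has the Markov output $Q_\psi$, where $\psi=V_n\ell_n/\rho$. By Lemmas~\ref{forgetting} and~\ref{rate},
$$
I(\mu_f)+h(\theta)\ge\rho\bar H(W\mu_f)+\mu_f(f)\ge\Phi(f)-2e^{-n}.
$$
This proves the second claim.

\subsection{Proof of Theorem~\ref{series}}

Let $s=\iota=0$. The length of $Y[1,n]$ reveals the number $k$ of deletions, and given $k$ the deleted set is uniform. Therefore
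\begin{equation} \label{polynomial}
\ell_n(x)=\sum_{k=1}^n\binom nkd^k(1-d)^{n-k}\,b_k(x),
\end{equation}
where $b_k(x)$ is the entropy of $E_1$ given the output, when a uniform set of $k$ letters is deleted from $x$. The numbers $b_k(x)$ do not depend on $d$, and
$$
0\le b_k(x)\le h(k/n)\le(k/n)\log(en).
$$
Use (\ref{polynomial}) to define $\ell_n$ for complex $d$. Then
$$
\|\ell_n\|\le|d|\log(en)\,(|d|+|1-d|)^{n-1}\le|d|\log(en)\,e^{2n|d|}.
$$

Let $r_n=r/(n\log(en))$, with $r$ a small constant. For $|d|<r_n$, Lemma~\ref{inverse} gives $2n\|V_n\ell_n/(1-d)\|\le Cr<1/10$. By Theorem~\ref{complex},
$$
U_n(d)=(1-d)\,P\big(V_n\ell_n/(1-d)\big)
$$
satisfies Condition (b). For real $d\in[0,r_n)$,
$$
nh(d)\le nr_n\log(e/r_n)\le r(2+\log(1/r)),
$$
so Condition (I) holds if $r$ is small enough. Theorem~\ref{formula} then gives Condition (c) for $F(d)=\cC(d)+h(d)$. The result follows from Theorem~\ref{cauchy}, together with $U_n(0)=\log q$.

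\begin{rem} \label{coefficients}
The coefficients $a_{k,n}$ of $U_n$ are finite sums. For functions $g_1,\ldots,g_j$ of finitely many letters, let $\kappa(g_1,\ldots,g_j)$ be their joint cumulant under i.i.d.\ uniform letters, summed over all shifts of $g_2,\ldots,g_j$. The Taylor series of the pressure at $0$ is
$$
P(\psi)=\log q+\kappa(\psi)+\tfrac12\kappa(\psi,\psi)+\tfrac16\kappa(\psi,\psi,\psi)+\cdots.
$$
Write $\ell_n=\sum_kd^k\ell_n^{(k)}$. Let $Gf(y)=\sum_{i\le n}(f(y^{(i)})-f(y))$, where $y^{(i)}$ is $y$ with its $i$-th letter removed. Then $V_n={\rm Id}-dG+O(d^2)$, and $\kappa(V_nf)=\kappa(f)+O(d^{n+1})$. It follows that
\begin{align*}
a_1&=-\log q+\lim_n\kappa(\ell_n^{(1)}),\\
a_2&=\lim_n\Big\{\kappa(\ell_n^{(2)})+\tfrac12\kappa(\ell_n^{(1)},\ell_n^{(1)})\Big\},\\
a_3&=\lim_n\Big\{\kappa(\ell_n^{(3)})+\kappa\big(\ell_n^{(1)},\tfrac12\ell_n^{(1)}+\ell_n^{(2)}-G\ell_n^{(1)}\big)+\tfrac16\kappa(\ell_n^{(1)},\ell_n^{(1)},\ell_n^{(1)})\Big\}.
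\end{align*}
If the first run of $x$ has length $j$, then $\ell_n^{(1)}(x)=j\log j-(j-1)\log(j-1)$. Hence
$$
a_1=-\log q+(1-1/q)^2\sum_{j\ge1}q^{1-j}j\log j.
$$
For $q=2$ this gives $(1-a_1)/\log2=1.154\ldots$, in agreement with the constant $A_1$ of~\cite{km13}.
\end{rem}

\subsection{Proof of Theorem~\ref{general}}

Fix $K\ge1$, and let $\theta=\eps\theta_1$ with $\theta_1\ne0$. In this proof, constants may also depend on $K$ and $\theta_1$. We take $n\ge2$, discard scripts of probability zero, and write $\zeta=\eps\log\eps$.

We first expand the entropy of $Y[1,n]$ for a fixed input $x$ and for $\eps\le n^{-C}$. Split its law as $\pi_0+\pi_1$, where $\pi_0$ collects the sequences of scripts with weight at most $K$. By (\ref{weight}), the weight is at least $w$ with probability at most $(Cn\eps)^w$. In particular, the mass $\beta$ of $\pi_1$ is at most $(Cn\eps)^{K+1}$.

Write $\mathsf{H}(\pi)=-\sum_y\pi(y)\log\pi(y)$. Then
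$$
0\le\mathsf{H}(\pi_0)+\mathsf{H}(\pi_1)-H(Y[1,n])\le h(\beta).
$$
The length of the output is at most $n$ plus the weight, and a random word has entropy at most $C$ times one plus its mean length. So
$$
0\le\mathsf{H}(\pi_1)\le\beta\log(1/\beta)+Cn(Cn\eps)^{K+1}.
$$
Thus $H(Y[1,n])$ and $\mathsf{H}(\pi_0)$ differ by at most $n^C\eps^{K+1}\log(1/\eps)$.

There are at most $n^C$ sequences of weight at most $K$. A sequence of weight $w\le K$ has probability $\eps^w$ times a polynomial in $\eps$. This polynomial is at least $c$ at $0$, and has modulus at most $C$ for complex $|\eps|\le1/n$. Hence, for $y$ in the support of $\pi_0$,
$$
\pi_0(y)=\eps^{j(y)}g_y(\eps),\qquad g_y(0)\ge c,\qquad|g_y(\eps)|\le n^C\ \mbox{ for }|\eps|\le1/n,
$$
where $j(y)$ is the least weight that produces $y$. By the Schwarz lemma, $|g_y(\eps)/g_y(0)-1|\le1/2$ on a disc of radius $n^{-C}$. It follows that
$$
\mathsf{H}(\pi_0)=-\sum_y\eps^{j(y)}g_y(\eps)\log g_y(\eps)-\zeta\sum_{y:\,j(y)\ge1}j(y)\,\eps^{j(y)-1}g_y(\eps)
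$$
is a holomorphic function of the two variables $(\eps,\zeta)$ on a polydisc of radius $n^{-C}$. It vanishes at the origin and is bounded by $n^C(|\eps|+|\zeta|)$.

The entropy $h(\theta)$ is also a holomorphic function of $(\eps,\zeta)$ that vanishes at the origin, and
$$
\ell_n(x)=h(\theta)+H(Y[2,n])-H(Y[1,n]).
$$
Substitute the truncated entropies into the definition of $\cC_n$. For real potentials, $P$ is $1$-Lipschitz by (\ref{vp}), so this changes $\cC_n$ by at most $n^C\eps^{K+1}\log(1/\eps)$. By Lemma~\ref{inverse} and Theorem~\ref{complex}, the result is a holomorphic function of $(\eps,\zeta)$, bounded by $C$ on a polydisc of radius $n^{-C}$.

Let $\Pi_n$ be its Taylor polynomial of total degree $K$, regarded as a linear combination of the functions $\eps^j\log^i\eps$ with $0\le i\le j\le K$. Its constant term is $\log q$. Cauchy's estimates and Theorem~\ref{formula} give, for some $c_1>0$,
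\begin{equation} \label{poly}
|\cC(\eps\theta_1)-\Pi_n|\le Ce^{-c_1n}+n^C|\zeta|^{K+1},\qquad0<\eps\le n^{-C}.
\end{equation}

It remains to let $n$ grow. Put $\eps_n=e^{-c_1n/(K+1)}$. For large $n$, (\ref{poly}) yields
$$
|\Pi_{n+1}-\Pi_n|\le n^C\eps_n^{K+1}\qquad\mbox{on }[\eps_{n+1},\eps_n].
$$
Substitute $\eps=\eps_nt$. Then $t$ ranges over a fixed interval, on which the functions $t^j\log^it$ are linearly independent. Since $|\log\eps_n|\le Cn$, the coefficient of $\eps^j\log^i\eps$ in $\Pi_{n+1}-\Pi_n$ is at most $n^C\eps_n^{K+1-j}$ in absolute value.

These bounds are summable in $n$. So the coefficients of $\Pi_n$ converge to those of a limit $\Pi$, and $|\Pi-\Pi_n|\le n^C\eps_n^{K+1}$ on $[\eps_{n+1},\eps_n]$. On this interval $n\le C\log(1/\eps)$, and so (\ref{poly}) gives
$$
\cC(\eps\theta_1)=\Pi+O\big(\eps^{K+1}\log^C(1/\eps)\big).
$$
By uniqueness of asymptotic expansions, the coefficients obtained for different $K$ agree. Applying the result with $K+1$ in place of $K$ gives the stated remainder.

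\end{document}
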